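\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{wh}[thm]{Working Hypothesis}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\tbG}{\widetilde{\mathbf{G}}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\hG}{\widehat{\mathbf{G}}}
\newcommand{\htG}{\widehat{\widetilde{\mathbf{G}}}}
\newcommand{\hT}{\widehat{\mathbf{T}}}
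\newcommand{\hM}{\widehat{\mathbf{M}}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\tvp}{\widetilde{\varphi}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Multiplicity in restriction and induction for $\mathcal S$-groups]
{On multiplicity in restriction for $p$-adic groups and induction for their $\mathcal S$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Choiy's theorem that, under working hypotheses on the local Langlands correspondence, the multiplicity in the restriction of a tempered representation to a subgroup with the same derived group can be read off from the $\cS$-groups. We match restriction for the $p$-adic groups with induction for the $\cS$-groups by counting endomorphisms. An argument with the principal $\SL_2$ replaces Kottwitz's duality theorem, so that no Galois cohomology of reductive groups is needed.
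\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Over a $p$-adic field $F$, irreducible smooth representations of $\GL_n(F)$ restrict to $\SL_n(F)$ without multiplicity \cite{gk,tad}, whereas the work of Labesse and Langlands \cite{ll} shows that multiplicity two occurs for the non-split inner form of $\SL_2$. For all inner forms of $\SL_n$, Hiraga and Saito \cite{hs} identified the multiplicity with the dimension of a representation of a finite group attached to the $L$-parameter, its $\cS$-group. Keys \cite{keys} and Xu \cite[Section 6]{xu} compared multiplicities on the two sides in quasi-split settings, and Choiy \cite{choiy} proved their equality for arbitrary groups, under working hypotheses on tempered $L$-packets. Adler and Prasad \cite{ap} and Solleveld \cite{sol} have formulated the equality as a conjecture for more general homomorphisms. For results on particular constructions of the correspondence, see \cite{sol,bm}.

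Our aim is a simpler proof of Choiy's theorem in its full generality. To state it, let $\bG$ and $\tbG$ be connected reductive $F$-groups with
\begin{equation}\label{cond}
\bG_{\rm der}=\tbG_{\rm der}\subseteq\bG\subseteq\tbG,
\end{equation}
and let $G$ and $\tG$ be their groups of $F$-points. Let $\tvp$ be a tempered parameter for $\tG$ lifting a parameter $\vp$ for $G$. Then $\cS_{\tvp}$ is a subgroup of $\cS_\vp$. Suppose that $\sigma\in\Pi_\vp(G)$ and $\ts\in\Pi_{\tvp}(\tG)$ correspond to $\rho\in\Irr(\cS_\vp)$ and $\trho\in\Irr(\cS_{\tvp})$ and, as in \cite[Section 4.2]{choiy}, that $\sigma$ occurs in $\ts$ and $\trho$ occurs in $\rho$. Under the hypotheses recalled in Section \ref{main}, \cite[Theorem 4.20]{choiy} asserts that the two multiplicities agree:
\begin{equation}\label{equality}
\langle\sigma,\ts\rangle_G=\langle\trho,\rho\rangle_{\cS_{\tvp}}.
\end{equation}

The proof in \cite{choiy} has three stages. The first identifies $\cS_\vp/\cS_{\tvp}$ with a subquotient $X(\tvp)$ of a cohomology group, by a lemma of Chao and Li \cite{cl} and two diagram chases. The second embeds $X(\tvp)$ in the character group of $\tG/G$, by Kottwitz's description of $H^1(F,\bG)$ and $H^1(F,\tbG)$. The third constructs two isomorphisms between quotient groups and combines the resulting index formulas.

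We replace the first two stages by the computation of one kernel (Proposition \ref{kernel}). What has to be shown is that a central cocycle whose character is trivial is a coboundary. This is where Kottwitz's theorem was used. We observe that it follows at once from the hypotheses already in force: such a cocycle fixes the class of every tempered parameter, in particular that of the principal parameter, and the principal $\SL_2$ is centralized only by the center.

For the third stage we induce $\trho$ instead of restricting $\rho$. One hypothesis then says that $\Res\ts$ and $\Ind\trho$ have the same number $k$ of inequivalent constituents. The other says that their endomorphism algebras have the same dimension. Hence
\[
k\,\langle\sigma,\ts\rangle_G^2=\dim\End_G(\Res\ts)=\dim\End_{\cS_\vp}(\Ind\trho)=k\,\langle\trho,\rho\rangle_{\cS_{\tvp}}^2,
\]
which is \eqref{equality} (Theorem \ref{mult thm}). Beyond Schur's lemma, Frobenius reciprocity and basic structure theory, the only theorem we use is the local Langlands correspondence for tori, which is needed to state the hypotheses.

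Several ingredients come from earlier work. Comparing the squares of the multiplicities is the method of \cite{choiy}; see also \cite[Section 6]{xu}. Lemma \ref{res} is due to Gelbart--Knapp and Tadi\'c \cite{gk,tad}. The representation $\Ind\trho$ appears in Solleveld's form of the conjecture \cite[Introduction]{sol}, and its constituents are described in \cite[Section 3]{ap}. That the quotient of the component groups is abelian is shown directly in \cite[Lemma 4.1]{sol} and \cite[Section 3]{ap}. We reprove what we need of these facts. Our contribution is the use of the principal parameter and the direct comparison of the two endomorphism algebras.

Section \ref{background} fixes notation. Section \ref{clifford} contains two counts of endomorphisms. In Section \ref{main} we state the hypotheses and prove \eqref{equality}, together with the dimension formula of \cite[Theorem 4.22]{choiy}. Appendix \ref{examples} illustrates the argument.

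\section{Notation and background}\label{background}

\subsection{Conventions}
The field $F$ is a finite extension of $\mathbb Q_p$, with Weil group $W_F$ and absolute Galois group $\Gamma$. Representations are smooth and complex, and characters and cocycles are continuous. We write $J^\vee$ for the character group of $J$. For a subgroup $H\subseteq J$, $\delta\in\Irr(H)$ and $\pi\in\Irr(J)$, put $\langle\delta,\pi\rangle_H=\dim\Hom_H(\delta,\pi)$.

Fix $\bG\subseteq\tbG$ as in \eqref{cond}, and let $\bT$ be the torus $\tbG/\bG$. Then $\tG/G$ is an open subgroup of $\bT(F)$. The connected center of $\tbG$ surjects onto $\bT$, so the image of $Z(\tG)$ in $\bT(F)$ contains the $r$-th powers for some $r\geq1$. Hence $Z(\tG)G$ is open in $\tG$, with finite abelian quotient.

Dually, there is a $\Gamma$-equivariant exact sequence
\[
1\longrightarrow\hT\longrightarrow\htG\overset{pr}{\longrightarrow}\hG\longrightarrow1,
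\]
and $\hT$ lies in the center $\hZ$ of $\htG$. The two dual groups have the same adjoint group $\hG_{\rm ad}$, with simply connected cover $\hG_{\rm sc}$.

\subsection{$L$-parameters and $\cS$-groups}
An $L$-parameter for $\tG$ is an admissible homomorphism $\psi:W_F\times\SL_2(\CC)\to{}^L\tbG$ in the sense of \cite[8.2]{borel}; in particular it is relevant to $\tbG$. It is tempered if $\psi(W_F)$ is bounded, and $\Phi_{\rm temp}(\tG)$ is the set of $\htG$-conjugacy classes of tempered parameters. For $z\in\hZ$ we have
\begin{equation}\label{cobound}
z\psi z^{-1}=\partial z\cdot\psi,\qquad\text{where }\partial z(w)=z\,w(z)^{-1}\quad(w\in W_F).
\end{equation}

Take the centralizer of $\psi$ in $\htG$, project it to $\hG_{\rm ad}$, and let $S_\psi$ be the preimage of the result in $\hG_{\rm sc}$. The $\cS$-group of $\psi$ is the finite group $\cS_\psi=\pi_0(S_\psi)$. This is Arthur's group \cite{art}, denoted by $\cS_{\psi,{\rm sc}}$ in \cite{choiy}. The same definitions apply to $G$.

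\subsection{Characters attached to cocycles}
The local Langlands correspondence for tori \cite{lan,yu} is an isomorphism $H^1(W_F,\hM)\simeq\bM(F)^\vee$, functorial in the $F$-torus $\bM$. Taking $\bM=\bT$ and restricting characters to $\tG/G$ gives a homomorphism
\begin{equation}\label{omega}
Z^1(W_F,\hT)\longrightarrow(\tG/G)^\vee,\qquad a\longmapsto\omega_a.
\end{equation}
It is surjective, because characters of an open subgroup of $\bT(F)$ extend to $\bT(F)$. We also recall that
\begin{equation}\label{trivial}
\omega_a=1\quad\text{if }a=\partial z\text{ for some }z\in\hZ
\end{equation}
(cf.\ \cite[10.2]{borel}). Indeed, for a maximal $F$-torus $\bM$ of $\tbG$, the map $\hT\to\hM$ factors through the canonical $\Gamma$-embedding $\hZ\to\hM$. So $a$ becomes a coboundary in $\hM$, and $\omega_a$ is trivial on $\bM(F)$. Thus $\omega_a$ is trivial on all semisimple elements. Unipotent elements lie in $G$, so the Jordan decomposition gives \eqref{trivial}.

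\subsection{The principal parameter}\label{principal}
Fix a $\Gamma$-stable pinning of $\htG$. In the Lie algebra, let $e$ be the sum of its simple root vectors and $h$ the sum of the positive coroots. These $\Gamma$-fixed elements belong to a unique $\mathfrak{sl}_2$-triple, which defines the principal homomorphism $\theta:\SL_2(\CC)\to(\htG)^\Gamma$ (see \cite[Section 3]{gr}). An element of $\htG$ that fixes $h$ lies in the maximal torus of the pinning. If it also fixes $e$, then it is killed by all simple roots. Therefore
\begin{equation}\label{cent}
\text{the centralizer of $\theta$ in $\htG$ is $\hZ$.}
\end{equation}

Put $\psi_0(w,x)=\theta(x)\rtimes w$. A parabolic subgroup of $\htG$ containing the reductive group $\theta(\SL_2(\CC))$ has a Levi factor containing it. By \eqref{cent} this factor has center $\hZ$, so it is all of $\htG$. Hence $\psi_0$ lies in no proper parabolic subgroup of ${}^L\tbG$, and it is relevant whether or not $\tbG$ is quasi-split. It is bounded on $W_F$, so $\psi_0\in\Phi_{\rm temp}(\tG)$.

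\section{On restriction and induction}\label{clifford}

Both lemmas of this section are classical and unconditional.

\subsection{Restriction for $p$-adic groups}
For $\ts\in\Irr(\tG)$, let $I(\ts)$ be the group of $\chi\in(\tG/G)^\vee$ with $\ts\chi\simeq\ts$.

\begin{lm}[cf.\ \cite{gk,tad}]\label{res}
Let $\sigma\in\Irr(G)$ be contained in $\Res_G^{\tG}\ts$. Then $\Res_G^{\tG}\ts$ is the direct sum of the finitely many inequivalent conjugates ${}^g\sigma$, $g\in\tG$, each taken $\langle\sigma,\ts\rangle_G$ times, and
\[
\dim\End_G(\Res_G^{\tG}\ts)=|I(\ts)|<\infty.
\]
\end{lm}

\begin{proof}
Let $A$ be the finite abelian group $\tG/Z(\tG)G$. Since $Z(\tG)$ acts by scalars, the space of $\ts$ is the sum of the translates, indexed by $A$, of one copy of $\sigma$. So the restriction is a finite direct sum of conjugates of $\sigma$. They all have the same multiplicity, since the restriction is isomorphic to each of its conjugates.

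The group $A$ acts on $\End_G(\Res_G^{\tG}\ts)$ by conjugation. The eigenspace for $\chi\in A^\vee$ is $\Hom_{\tG}(\ts\chi,\ts)$, which is a line if $\chi\in I(\ts)$ and zero otherwise. Finally, $I(\ts)\subseteq A^\vee$ by comparison of central characters.
\end{proof}

\subsection{Induction for finite groups}

\begin{lm}\label{ind}
Let $H$ be a normal subgroup of a finite group $J$ with $J/H$ abelian. Let $\rho\in\Irr(J)$, and let $\trho\in\Irr(H)$ be contained in $\Res_H^J\rho$. Then $\Ind_H^J\trho$ is the direct sum of the inequivalent twists $\rho\eta$, $\eta\in(J/H)^\vee$, each taken $\langle\trho,\rho\rangle_H$ times, and
\[
\dim\End_J(\Ind_H^J\trho)=|\{s\in J/H:{}^s\trho\simeq\trho\}|.
\]
\end{lm}

\begin{proof}
We have $\Ind\trho\subseteq\Ind\Res\rho=\bigoplus_\eta\rho\eta$ and $\Res\Ind\trho=\bigoplus_{s\in J/H}{}^s\trho$. Both assertions now follow from Frobenius reciprocity.
\end{proof}

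\section{Multiplicity for tempered representations}\label{main}

Fix a tempered parameter $\tvp$ for $\tG$ and put $\vp=pr\circ\tvp$.

\subsection{A pairing between $\tG$ and $\cS_\vp$}
We need the following part of the local Langlands conjecture.

\begin{wh}\label{llc}
\begin{enumerate}
\item[(a)] There is a surjection $\Irr_{\rm temp}(\tG)\to\Phi_{\rm temp}(\tG)$, whose fibers $\Pi_\psi(\tG)$ come with injections $\Pi_\psi(\tG)\to\Irr(\cS_\psi)$, $\pi\mapsto\rho_\pi$. The same holds for $G$.
\item[(b)] If $\pi\in\Pi_\psi(\tG)$ and $a\in Z^1(W_F,\hT)$ satisfy $\pi\omega_a\simeq\pi$, then $a\psi$ is $\htG$-conjugate to $\psi$.
\end{enumerate}
\end{wh}

Part (b) is a special case of the compatibility of the correspondence with character twists \cite[10.3]{borel}. Both parts are assumed in \cite{choiy}; see Remark \ref{compare}.

Say that $c\in\htG$ \emph{represents} $s\in\hG_{\rm sc}$ if the two have the same image in $\hG_{\rm ad}$. By definition, $s\in S_{\tvp}$ if and only if some representative of $s$ centralizes $\tvp$. Likewise, $s\in S_\vp$ if and only if some representative $c$ satisfies
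\begin{equation}\label{ca}
c\,\tvp\,c^{-1}=a\,\tvp
\end{equation}
for a function $a$ with values in $\hT=\ker(pr)$. Such an $a$ is a $1$-cocycle. It is trivial on the perfect group $\SL_2(\CC)$, so $a\in Z^1(W_F,\hT)$. We put
\[
\chi_s=\omega_a\in(\tG/G)^\vee .
\]
Two representatives of $s$ differ by an element of $\hZ$, so $\chi_s$ is well defined by \eqref{cobound} and \eqref{trivial}. Multiplying representatives multiplies their cocycles. Thus $s\mapsto\chi_s$ is a homomorphism, and it is trivial on $S_{\tvp}$.

By \eqref{cobound} and \eqref{ca}, the commutator of a value of $\tvp$ with the image in $\htG$ of $s\in S_\vp$ lies in $\hZ\cap\htG_{\rm der}$. This group is finite, so the commutator is trivial for $s$ in the identity component $S_\vp^\circ$. Hence $S_\vp^\circ\subseteq S_{\tvp}\subseteq S_\vp$. It follows that $\cS_{\tvp}$ is a subgroup of $\cS_\vp$, and that $\chi_s$ is defined for $s\in\cS_\vp$. For $g\in\tG$, define a character $\chi_g$ of $\cS_\vp$ by
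\[
\chi_g(s)=\chi_s(g).
\]

\begin{pro}\label{kernel}
Assume Working Hypothesis \ref{llc}.
\begin{enumerate}
\item[(i)] The homomorphism $\cS_\vp\to(\tG/G)^\vee$, $s\mapsto\chi_s$, has kernel $\cS_{\tvp}$.
\item[(ii)] Its image contains $I(\ts)$ for every $\ts\in\Pi_{\tvp}(\tG)$.
\item[(iii)] The group $\cS_\vp/\cS_{\tvp}$ is abelian, and its characters are the $\chi_g$, $g\in\tG$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Suppose that $\chi_s=1$, and take $c$ and $a$ as in \eqref{ca}, so that $\omega_a=1$. By (a), the packet of the principal parameter $\psi_0$ has a member $\pi$. Since $\pi\omega_a=\pi$, part (b) gives $z\in\htG$ with
\[
z\psi_0z^{-1}=a\psi_0 .
\]
On $\SL_2(\CC)$ this says that $z$ centralizes $\theta$, so $z\in\hZ$ by \eqref{cent}. On $W_F$ it then says that $a=\partial z$. By \eqref{cobound} and \eqref{ca}, the representative $z^{-1}c$ of $s$ centralizes $\tvp$. Thus $s\in\cS_{\tvp}$.

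(ii) Let $\chi\in I(\ts)$. As \eqref{omega} is surjective, $\chi=\omega_a$ for some $a$. By (b) there is a $c$ satisfying \eqref{ca}. Any $s$ represented by $c$ lies in $S_\vp$ and has $\chi_s=\chi$.

(iii) By (i), the quotient is a finite abelian group, and the $\chi_g$ form a group of characters that separates its points. Such a group is the whole dual.
\end{proof}

\begin{rem}\label{known}
The implication proved in (i), that $\omega_a=1$ forces $a\in\partial\hZ$, is known without any hypothesis. It is obtained from Kottwitz's theorem in \cite[(4.17)--(4.21)]{choiy} and \cite[Theorem 3.1]{sx}; compare \cite{kal}, where Kneser's vanishing theorem is used. Our proof uses none of these results.
\end{rem}

\subsection{The equality and the multiplicity formula}
Fix $\sigma\in\Pi_\vp(G)$ and $\ts\in\Pi_{\tvp}(\tG)$, and put $\rho=\rho_\sigma$ and $\trho=\rho_{\ts}$. As at the start of \cite[Section 4.2]{choiy}, these are taken to satisfy
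\[
\sigma\subseteq\Res_G^{\tG}\ts\qquad\text{and}\qquad\trho\subseteq\Res_{\cS_{\tvp}}^{\cS_\vp}\rho .
\]
The remaining hypothesis says that the correspondence exchanges conjugation and twisting.

\begin{wh}\label{equiv}
\begin{enumerate}
\item[(a)] For $g\in\tG$, the representation ${}^g\sigma$ lies in $\Pi_\vp(G)$ and corresponds to $\rho\chi_g$.
\item[(b)] For $s\in\cS_\vp$, the representation $\ts\chi_s$ lies in $\Pi_{\tvp}(\tG)$ and corresponds to ${}^s\trho$.
\end{enumerate}
\end{wh}

\begin{thm}\label{mult thm}
Under Working Hypotheses \ref{llc} and \ref{equiv},
\[
\langle\sigma,\ts\rangle_G=\langle\trho,\rho\rangle_{\cS_{\tvp}} .
\]
Moreover, $\tau\mapsto\rho_\tau$ carries the decomposition of $\Res_G^{\tG}\ts$ into irreducibles to that of $\Ind_{\cS_{\tvp}}^{\cS_\vp}\trho$.
\end{thm}

\begin{proof}
Call the two multiplicities $m$ and $n$, and let $\sigma_1,\dots,\sigma_k$ be the inequivalent $\tG$-conjugates of $\sigma$. By Working Hypothesis \ref{equiv}(a) and Proposition \ref{kernel}(iii), the inequivalent twists of $\rho$ by characters of $\cS_\vp/\cS_{\tvp}$ are $\rho_{\sigma_1},\dots,\rho_{\sigma_k}$. So Lemmas \ref{res} and \ref{ind} give
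\[
\Res_G^{\tG}\ts\simeq m\,(\sigma_1\oplus\dots\oplus\sigma_k),\qquad
\Ind_{\cS_{\tvp}}^{\cS_\vp}\trho\simeq n\,(\rho_{\sigma_1}\oplus\dots\oplus\rho_{\sigma_k}).
\]
Counting endomorphisms, we find
\begin{align*}
km^2&=|I(\ts)| &&\text{by Lemma \ref{res}}\\
&=|\{s\in\cS_\vp/\cS_{\tvp}:\ts\chi_s\simeq\ts\}| &&\text{by Proposition \ref{kernel}(i), (ii)}\\
&=|\{s\in\cS_\vp/\cS_{\tvp}:{}^s\trho\simeq\trho\}| &&\text{by Working Hypothesis \ref{equiv}(b)}\\
&=kn^2 &&\text{by Lemma \ref{ind}.}
\end{align*}
Hence $m=n$.
\end{proof}

Let $\Pi_\rho(\cS_{\tvp})$ be the set of classes of irreducible constituents of $\rho$ restricted to $\cS_{\tvp}$. We recover \cite[Theorem 4.22]{choiy}.

\begin{cor}\label{formula}
Under the same hypotheses, for every $\delta\in\Pi_\rho(\cS_{\tvp})$,
\[
\langle\sigma,\ts\rangle_G=\frac{\dim\rho}{\dim\delta}\,|\Pi_\rho(\cS_{\tvp})|^{-1}.
\]
\end{cor}

\begin{proof}
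The space of $\rho$ is the sum of the translates of one copy of $\trho$. As in Lemma \ref{res}, the members of $\Pi_\rho(\cS_{\tvp})$ are therefore conjugate and occur equally often. So $\dim\rho=\langle\trho,\rho\rangle_{\cS_{\tvp}}\,|\Pi_\rho(\cS_{\tvp})|\dim\delta$, and Theorem \ref{mult thm} applies.
\end{proof}

\begin{rem}\label{compare}
We check that nothing has been assumed beyond what is used in \cite{choiy}.

Working Hypothesis \ref{llc}(a) is contained in Working Hypotheses 4.1 and 4.6 of that paper. We have not needed the image of $\pi\mapsto\rho_\pi$, its normalization, or the generic packet conjecture (Working Hypothesis 4.3 there).

Working Hypothesis \ref{llc}(b) is not displayed separately in \cite{choiy}. It is used there as a property of the local Langlands correspondence: for $\pi=\ts$ it is the inclusion $I(\ts)\hookrightarrow X(\tvp)$ of \cite[(4.24)]{choiy}, where the desiderata of \cite[Section 10]{borel} are cited. Example \ref{quaternion} shows that it cannot be omitted from Theorem \ref{mult thm}. Our only other use of (b) has $\omega_a=1$. That case places no condition on the correspondence, by Remark \ref{known} and \eqref{cobound}.

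Finally, the map $\cS_\vp\to X(\tvp)$ of \cite[(4.16)]{choiy} sends $s$ to the class of the cocycle $a$ in \eqref{ca}, the map \cite[(4.21)]{choiy} is $a\mapsto\omega_a$, and the map $\Lambda$ of \cite[(4.23)]{choiy} is the transpose of their composite. So our $\chi_s$ and $\chi_g$ are those of \cite{choiy}, and the two parts of Working Hypothesis \ref{equiv} are Working Hypotheses 4.11 and 4.15 there. A change of sign conventions would invert $\chi_s$ or $\chi_g$, which does not affect the proof.
\end{rem}

\appendix
\section{Examples}\label{examples}

We look at two examples from \cite[Appendix A]{choiy} in terms of induction. They are not used above.

\begin{exa}\label{quaternion}
Let $D$ be the quaternion division algebra over $F$, $\tG=D^\times$ and $G=\SL_1(D)$. Let $\tvp$ be induced from each of three quadratic extensions. The packets are singletons $\{\ts\}$ and $\{\sigma\}$. The group $\cS_\vp$ is the quaternion group of order $8$, the subgroup $\cS_{\tvp}$ is its center, and $\trho$ is the nontrivial character. So $\Ind\trho=2\rho$ with $\dim\rho=2$, matching $\Res\ts=2\sigma$.

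The packets of the principal parameters of $\tG$ and $G$ consist of the trivial representations, and both $\cS$-groups are $\{\pm1\}$. Alter the two correspondences by exchanging $\ts$ and $\sigma$ with the trivial representations. Working Hypothesis \ref{llc}(a) still holds, and so does Working Hypothesis \ref{equiv} for $\sigma$ and $\ts$. The two multiplicities are now $2$ and $1$. Thus Working Hypothesis \ref{llc}(b) is needed.
\end{exa}

\begin{exa}
For $\tbG=\mathrm{GSp}_{1,1}$, $\bG=\mathrm{Sp}_{1,1}$ and the parameter of \cite[Example A.1]{choiy}, the group $\cS_\vp$ is dihedral of order $8$ and $\cS_{\tvp}$ is a Klein four-subgroup. The character $\trho$ is nontrivial on the center of $\cS_\vp$. So $\Ind\trho=\rho$ is irreducible, matching the irreducibility of $\Res\ts$, although $\dim\rho=2$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{ap} J.~D. Adler and D. Prasad, \emph{Multiplicity upon restriction to the derived subgroup}, Pacific J. Math. \textbf{301} (2019), 1--14.

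\bibitem{art} J. Arthur, \emph{A note on $L$-packets}, Pure Appl. Math. Q. \textbf{2} (2006), 199--217.

\bibitem{borel} A. Borel, \emph{Automorphic $L$-functions}, Proc. Sympos. Pure Math. \textbf{33}, Part 2, Amer. Math. Soc., 1979, 27--61.

\bibitem{bm} A. Bourgeois and P. Mezo, \emph{Functoriality for supercuspidal $L$-packets}, arXiv:2109.09552.

\bibitem{cl} K.~F. Chao and W.-W. Li, \emph{Dual $R$-groups of the inner forms of $\mathrm{SL}(N)$}, Pacific J. Math. \textbf{267} (2014), 35--90.

\bibitem{choiy} K. Choiy, \emph{On multiplicity in restriction of tempered representations of $p$-adic groups}, Math. Z. \textbf{291} (2019), 449--471; arXiv:1306.6118, whose numbering we follow.

\bibitem{gk} S.~S. Gelbart and A.~W. Knapp, \emph{$L$-indistinguishability and $R$ groups for the special linear group}, Adv. in Math. \textbf{43} (1982), 101--121.

\bibitem{gr} B.~H. Gross and M. Reeder, \emph{Arithmetic invariants of discrete Langlands parameters}, Duke Math. J. \textbf{154} (2010), 431--508.

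\bibitem{hs} K. Hiraga and H. Saito, \emph{On $L$-packets for inner forms of $SL_n$}, Mem. Amer. Math. Soc. \textbf{215} (2012), no. 1013.

\bibitem{kal} T. Kaletha, \emph{Epipelagic $L$-packets and rectifying characters}, Invent. Math. \textbf{202} (2015), 1--89.

\bibitem{keys} C.~D. Keys, \emph{$L$-indistinguishability and $R$-groups for quasi-split groups: unitary groups in even dimension}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{20} (1987), 31--64.

\bibitem{ll} J.-P. Labesse and R.~P. Langlands, \emph{$L$-indistinguishability for $\mathrm{SL}(2)$}, Canad. J. Math. \textbf{31} (1979), 726--785.

\bibitem{lan} R.~P. Langlands, \emph{Representations of abelian algebraic groups}, Pacific J. Math. \textbf{181} (1997), Special Issue, 231--250.

\bibitem{sol} M. Solleveld, \emph{Langlands parameters, functoriality and Hecke algebras}, Pacific J. Math. \textbf{304} (2020), 209--302; arXiv:1810.12693, whose numbering we follow.

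\bibitem{sx} M. Solleveld and Y. Xu, \emph{On depth-zero characters of $p$-adic groups}, arXiv:2502.01505.

\bibitem{tad} M. Tadi\'c, \emph{Notes on representations of non-Archimedean $\mathrm{SL}(n)$}, Pacific J. Math. \textbf{152} (1992), 375--396.

\bibitem{xu} B. Xu, \emph{On a lifting problem of $L$-packets}, Compos. Math. \textbf{152} (2016), 1800--1850.

\bibitem{yu} J.-K. Yu, \emph{On the local Langlands correspondence for tori}, Ottawa lectures on admissible representations of reductive $p$-adic groups, Fields Inst. Monogr. \textbf{26}, Amer. Math. Soc., 2009, 177--183.

\end{thebibliography}

\end{document}
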